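\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\dd{\mathrm{d}}
\def\K{\mathcal K}
\def\eps{\varepsilon}
\def\vt{\vartheta}
\def\Ot{\tilde O}
\def\oo{\mathfrak o}

\title{The exact delay of the front in\\ branching Brownian motion with decay of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Consider a branching Brownian motion whose particles carry masses, each of which decays at a rate given by the mass density within distance one. We prove that almost surely the front of this system is at $\sqrt2\,t-c^*t^{1/3}+o(t^{1/3})$ for all large times, where $c^*=3^{4/3}\pi^{2/3}2^{-7/6}$. This was conjectured by Addario-Berry and Penington, who proved the corresponding bounds along subsequences.

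We first show that, up to a polynomially small relative error, the front is the value of a deterministic control problem in which the front itself plays the role of a moving wall. We then prove, by an integral inequality that needs no smallness assumption, that every such self-consistent wall has the same asymptotics.
\end{abstract}

\section{Introduction}

Branching Brownian motion (BBM) with decay of mass was introduced by Addario-Berry and Penington \cite{AP} as a model of competition for resources. Start with one particle at the origin. Particles move as standard Brownian motions and split in two at rate one. Write $X_i(t)$ for their positions and $X_{i,t}(s)$, $s\le t$, for their ancestral paths. Given an interaction radius $a>0$, the masses $M_i(t)$ and the density $\zeta$ are defined by
\begin{equation}\label{model}
\zeta(t,x)=\frac1{2a}\sum_{i:\,0<|X_i(t)-x|<a}M_i(t),\qquad
M_i(t)=\exp\Big(-\int_0^t\zeta\big(s,X_{i,t}(s)\big)\,\dd s\Big).
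\end{equation}
For $\alpha\in(0,1)$, the front can be located by either of
\[
d(t,\alpha)=\inf\{x>0:\zeta(t,x)<\alpha\},\qquad D(t,\alpha)=\sup\{x:\zeta(t,x)>\alpha\}.
\]

Bramson \cite{Bra} showed that the rightmost particle trails $\sqrt2t$ by a distance of order $\log t$. The front of the mass is much further back. The main theorem of \cite{AP} is that almost surely
\begin{equation}\label{known}
\limsup_{t\to\infty}\frac{\sqrt2t-d(t,\alpha)}{t^{1/3}}\ge c^*,\qquad
\liminf_{t\to\infty}\frac{\sqrt2t-D(t,\alpha)}{t^{1/3}}\le c^*,\qquad c^*=\frac{3^{4/3}\pi^{2/3}}{2^{7/6}}.
\end{equation}
The constant $c^*$ is the critical value of $c$ for the existence of a line of descent that stays ahead of $\sqrt2t-ct^{1/3}$; see Jaffuel \cite{Jaf} and Roberts \cite{Rob15}. It was conjectured in \cite{AP} that both ratios in \eqref{known} converge to $c^*$.

Addario-Berry, Berestycki and Penington \cite{ABP} later proved that for small $\alpha$ both inequalities in \eqref{known} hold for both $d$ and $D$, and they recorded the conjecture as open. They also showed that over bounded time intervals the density follows the non-local FKPP equation. That equation cannot locate the front, however, since its own delay is logarithmic \cite{Pen,BHR}.

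The bounds \eqref{known} are proved by assuming that the front stays on one side of a curve for a very long time and reaching a contradiction. Such an argument leaves room for the ratios to oscillate, and there is a mechanism that could make them do so. The feedback is negative: an advanced front destroys the mass of the particles that would have formed the front later. It is also strongly delayed: the particles that form the front at time $t$ lost their mass at times of order $t^{1/3}$. To prove the conjecture one has to show that this feedback damps oscillations of any amplitude.

We do so by sorting the particles according to their mass. This leads to a transport equation with a mean field, which resembles the Lifshitz--Slyozov--Wagner model of coarsening at its critical self-similar solution \cite{NP,NV,CN}. As in Conlon's work on that model \cite{Con}, we follow a normalised second derivative of the profile along characteristics.

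We stress that our result concerns $a\le1$, which includes the radius used in \cite{AP}. For large $a$ the density is not expected to settle to a constant behind the front, and we make no claim in that case.

\section{Statement of the problem and main result}

\begin{thm}\label{main}
Let $0<a\le1$. Almost surely, for every $\alpha\in(0,1)$,
\[
\lim_{t\to\infty}\frac{\sqrt2t-d(t,\alpha)}{t^{1/3}}=\lim_{t\to\infty}\frac{\sqrt2t-D(t,\alpha)}{t^{1/3}}=c^*.
\]
\end{thm}

\noindent\textbf{Remarks.}
\begin{itemize}
\item We use the normalisation \eqref{model} of \cite{ABP}, where the conjecture is restated and where $a^2$ is called $\mu$. In \cite{AP} the factor $1/2a$ is omitted, which amounts to changing the mass of the first particle. That mass affects our proof only through the results quoted below.
\item The assumption $a\le1$ is needed only for Lemma~\ref{bulk}.
\end{itemize}

We take three facts from earlier work, numbered as in the arXiv version of \cite{ABP}. Each holds almost surely (after an application of the Borel--Cantelli lemma where needed). Write $\langle n\rangle(x)$ for the average of a function $n$ over $(x-a,x+a)$.
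\begin{itemize}
\item[(K1)] \cite[Theorem 1.6]{ABP}. Let $\mathsf z_t(s,x)$ be the mass at time $s$ within distance $t^{-1/5}$ of $x$, divided by $2t^{-1/5}$. Let $n^t$ solve $\partial_sn=\frac12\partial_x^2n+n(1-\langle n\rangle)$ for $s\ge t$, with $n^t(t,\cdot)=\mathsf z_t(t,\cdot)$. For all large integers $t$, $|\mathsf z_t-n^t|\le Ct^{-1/5}$ on $[t,t+7]\times\mathbb R$.
\item[(K2)] \cite[Theorems 1.8 and 1.11]{ABP}. There is $\alpha_0\in(0,\frac14]$ such that, for all large $t$, $\zeta(t,x)\ge\alpha_0$ for $|x|\le t$, and $d(t',\alpha_0)\ge D(t,\alpha_0)$ for all $t'\ge t+C\log t$.
\item[(K3)] \cite[Theorem 1.1]{AP}, \cite[Theorem 1.12]{ABP}. The second inequality in \eqref{known} holds for $\alpha=\alpha_0$.
\end{itemize}
The following consequence of (K1) is proved in the appendix.

\begin{lem}\label{bulk}
Fix $\eps>0$. Almost surely, for all large $t$ and all $x$, we have $\zeta(t,x)\le6$. If moreover $\zeta\ge\alpha_0$ on $[t-t^\eps,t]\times[x-t^\eps,x+t^\eps]$, then $|\zeta(t,x)-1|\le t^{-1/16}$.
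\end{lem}

\noindent Our vocabulary is as follows.
\begin{itemize}
\item The \emph{lag} of a point $x$ at time $t$ is $2t-\sqrt2x$, and $Y_i(t)$ is the lag of particle $i$.
\item The \emph{loss} of particle $i$ is $K_i(t)=-\log M_i(t)$.
\item The \emph{weight} of a set of particles is the sum of $e^{-Y_i}$ over the set.
\item The positive constants $c$ and $C$ may change from line to line.
\end{itemize}
We recall that almost surely the total weight tends to zero \cite{LS} and $\min_iY_i(t)=O(\log t)$ \cite{Rob13}.

\section{Writing the front as the value of a control problem}\label{sec:control}

Suppose that the front has lag $g(t)$. A set of particles of weight $e^{-u}$ has no member with lag below $u$, so it has room $\ell=g-u$ ahead of the front. Its weight decays like the survival probability of a Brownian motion in that interval. It can decay more slowly by spending a fraction $p$ of its time behind the front, and then its loss $K$ grows at rate $p$. Its mass becomes of order one at lag $u+K$. We therefore expect $g(t)$ to be the minimum of $u+K$ over all choices of $p(\cdot)$. In this section we define that minimum precisely.

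For $r\ge\pi/2$, define $\omega\in[\pi/2,\pi)$ by $r=\omega/\sin\omega$, and put
\[
q=-\omega\cot\omega,\qquad H=\sin^2\omega,\qquad p=\frac H{1+q},\qquad f=\frac{\omega^2q}{1+q}.
\]
Let $\psi_r(z)$ equal $\sin\omega z$ on $[0,1]$ and $e^{-q(z-1)}\sin\omega$ for $z>1$. It is $C^1$ and satisfies $\psi_r''=(r^2\mathbf 1_{z>1}-\omega^2)\psi_r$. From $r^2=\omega^2+q^2$ one obtains
\begin{equation}\label{ident}
r\omega'=\frac\omega{1+q},\quad rq'=q+\frac{\omega^2}{1+q},\quad H=p+\frac f{r^2},\quad H'=-\frac{2f}{r^3},\quad f'=-r^2p'.
\end{equation}
As $r$ increases, $p$ decreases from $1$ to $0$ and $f$ increases from $0$ to $\pi^2$. Both $r^3p$ and $-rp'/p$ stay between positive constants, and $q\ge cr(1-p)$. Define $F$ by $F(p(r))=f(r)$, with $F=0$ on $[1,\infty)$. Then $F$ is convex, $F'=-r^2$ and $F(p)\le C(1-p)$ on $(0,1)$, and
\begin{equation}\label{legendre}
H(r)=\min_{p>0}\big(p+F(p)/r^2\big).
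\end{equation}

Call $g$ a \emph{wall} if it is an increasing bijection of $[0,\infty)$ that is locally Lipschitz together with its inverse. Given a wall and $\sigma\in\mathbb R$, put $\xi=e^\sigma$ and define $t_b(\sigma)$ by $g(t_b)=\pi\xi/2$. The \emph{characteristic} with label $\sigma$ is $(u,\lambda,K)=(0,\xi^{-2},t)$ for $t\le t_b$. After $t_b$, and until $\ell$ vanishes, it solves
\begin{equation}\label{char}
\dot u=\frac{f(r)}{\ell^2},\qquad\dot\lambda=\frac{2\lambda f(r)}{\ell^3},\qquad\dot K=p(r),\qquad\text{where }\ell=g-u,\quad r=\ell\sqrt\lambda.
\end{equation}
Since $\dot r=\sqrt\lambda\,\dot g$, the function $r$ increases and $r\ge g/\xi$. It is useful to introduce
\[
L=\ell+\lambda^{-1/2},\qquad\rho=\log(1+r)=\log(L\sqrt\lambda),\qquad\phi(\rho)=\pi^{-2}f(r)(1+1/r)^3 .
\]
In these variables \eqref{char} becomes
\begin{equation}\label{char2}
\dot L=\dot g-\pi^2\phi/L^2,\qquad\dot\rho=\dot g/L,\qquad\dot\lambda/\lambda=2\pi^2\phi/L^3,
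\end{equation}
and \eqref{ident} gives
\begin{equation}\label{phi}
\frac{\phi'(\rho)}{\phi(\rho)}=\frac{\omega^2}r\left[\frac3{(1+q)(r+q)}+\frac{1+r}{q(1+q)^2}\right].
\end{equation}
So $\phi$ increases from $0$, at $\rho_0=\log(1+\pi/2)$, to $1$. Moreover $e^{3\rho}\phi'$ is a positive smooth function of $\omega\in[\pi/2,\pi]$.

Let $R=-\partial_\sigma\rho$ and $Z=\partial_\sigma\log L$, the derivatives being taken at fixed $t$. At time $t_b$ they equal $R_0=\pi/(\pi+2)$ and $1-R_0$. Afterwards
\begin{equation}\label{RZ}
\dot R=Z\dot g/L,\qquad\dot Z=-Z\dot g/L+\pi^2(3\phi Z+\phi'R)/L^3 .
\end{equation}
Hence $R,Z>0$, so that $\partial_\sigma\log\lambda=-2(R+Z)<0$ and, for $t>t_b$, $\partial_\sigma K>0$. By \eqref{ident}, $\partial_\sigma u+\lambda\partial_\sigma K$ solves a homogeneous linear equation, so it vanishes. In particular $u$ decreases with $\sigma$.

A characteristic with small $\ell$ dies shortly afterwards, because $f(r)$ increases and $\dot g$ is locally bounded. The time of death is therefore continuous in $\sigma$, and it tends to $0$ as $\sigma\to-\infty$. Consequently $u$ takes all values in $[0,g(t))$ at time $t$, and we can write $K=\K(u,t)$. This function is convex and decreasing in $u$, and
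\begin{equation}\label{HJ}
\K(0,t)=t,\qquad\partial_t\K=H(r),\qquad-\partial_u\K=1/\lambda\le g(\K)^2 .
\end{equation}
The last inequality holds because $1/\lambda\le\xi^2$ and $K\ge t_b$. Put
\[
G(t)=\min_u\big(u+\K(u,t)\big).
\]
For large $t$ the minimum is attained on the characteristic for which $\lambda=1$. We call it the \emph{leading} characteristic and write $\kappa(t)$ for its value of $K$. If $\sigma=\sigma(t)$ is its label, then
\begin{equation}\label{lead}
G'=H(\ell),\qquad\ell-\kappa=g-G,\qquad(R+Z)\,\dd\sigma=\pi^2\phi L^{-3}\,\dd t .
\end{equation}
Thus $\sigma(t)$ and $\kappa(t)$ are $C^1$ and increasing.

The theorem rests on one probabilistic and one deterministic statement.

\begin{prop}\label{reduce}
Almost surely there are a wall $g$ and a constant $\delta>0$ such that, for all large $t$,
\begin{equation}\label{consistent}
|g(t)-G(t)|\le t^{1/3-\delta},\qquad\kappa(t)\ge t^{1/3}/\log^2t,\qquad g(t)\le t^{1/3}\log^3t .
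\end{equation}
Moreover $\zeta(t,\cdot)\le1/t$ at lags below $g(t)-t^{1/100}$, and $|\zeta(t,\cdot)-1|\le t^{-1/16}$ at lags in $[g(t)+t^{1/100},2t]$.
\end{prop}

\begin{prop}\label{stable}
Every wall that satisfies \eqref{consistent} for large $t$ has $g(t)^3/t\to81\pi^2/4$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{reduce}, the lags of $d(t,\alpha)$ and $D(t,\alpha)$ are eventually within $t^{1/100}$ of $g(t)$. By Proposition~\ref{stable}, both ratios in the theorem tend to $(81\pi^2/4)^{1/3}/\sqrt2=c^*$.
\end{proof}

Sections~\ref{sec:tool} to~\ref{sec:fine} prove Proposition~\ref{reduce}. Section~\ref{sec:det}, which can be read independently of them, proves Proposition~\ref{stable}.

\section{The martingale toolbox}\label{sec:tool}

We say that an event holds \emph{w.o.p.} if its complement has probability $O(t^{-n})$ for every $n$. At time scale $t$ we only use polynomially many such events. By the Borel--Cantelli lemma we may assume that they all hold once $t$ is large, and after this section we do so without comment.

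By the many-to-one formula and Girsanov's theorem, the expected weight of the descendants of a particle whose lags satisfy some constraint equals the weight of that particle times the probability that a driftless Brownian motion with generator $\partial_y^2$ satisfies the constraint. First moment bounds then show that, w.o.p., the particles whose lag exceeds $t$ during $[t,2t]$ weigh at most $e^{-t/10}$, that no particle moves by more than $1$ in a time $t^{-2}$ before time $2t$, and that $|Y_i(t)|\le5t$. By Lemma~\ref{bulk}, $K_i(t)\le7t$ for large $t$.

Our wall depends on the particles, so we need estimates that allow adapted boundaries. Weighted sums of the following kind are standard for BBM in a strip \cite{Kes,BBS}, and the product in the proof is McKean's \cite{McK}.

Let $\mathcal A$ be a set of particles chosen at time $t$, and let $2\le T\le t$. Let $\Psi(s,y)\ge0$, $V(s,y)\ge0$ and $h(s)$ be adapted, with $h(t)=0$. For $s\in[t,t+T]$ put
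\[
S(s)=\sum_i\exp\Big(-Y_i(s)+h(s)-\int_t^sV\Big)\Psi\big(s,Y_i(s)\big),\qquad
\mathcal L\Psi=\partial_s\Psi+\partial_y^2\Psi+(\dot h-V)\Psi .
\]
The sum runs over the descendants of $\mathcal A$, and $V$ is integrated along the ancestral path. A particle that leaves a given adapted domain is stopped and its term is frozen.

\begin{lem}\label{mart}
(a) If $\mathcal L\Psi\le0$, then w.o.p.\ $\sup S\le S(t)e^{\log^2t}$.

(b) Suppose that $\mathcal L\Psi\ge0$, that $\Psi$ vanishes on the boundary of the domain, and that every term is at most $S(t)e^{-\log^2t}$. Then w.o.p.\ $\inf S\ge S(t)/10$.

If the hypotheses hold only up to a stopping time, so do the conclusions.
\end{lem}

\begin{proof}
In (a), It\^o's formula shows that $S$ is a non-negative local supermartingale.

In (b), let $x_i(s)$ be the $i$th term multiplied by $e^{\log^2t+(s-t)/T}/(3TS(t))$. Then $x_i\le1/T$, and between branchings the drift of $x_i$ is at least $-x_i+x_i/T\ge-x_i(1-x_i)$. Hence $\prod_i(1-x_i)$ is a supermartingale. It lies between $e^{-2\sum x_i}$ and $e^{-\sum x_i}$. The probability that $S$ falls to $S(t)/10$ is thus at most $\exp\big(-(1-e/5)e^{\log^2t}/3T\big)$.
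\end{proof}

We will use two special cases repeatedly.
\begin{itemize}
\item[(M1)] W.o.p.\ the weight of the descendants of $\mathcal A$ never exceeds $e^{\log^2t}$ times the weight of $\mathcal A$. (Take $\Psi=1$.)
\item[(M2)] Require the descendants to stay in a space-time domain contained in $\{y>y_0\}$ and to end in an interval, both chosen at time $t$. If the expected weight of those that do so is at least $e^{-y_0+\log^2t}$, then w.o.p.\ their weight is at least a tenth of its expectation. (Take for $\Psi$ the Brownian probability of meeting the requirement.)
\end{itemize}

\begin{lem}\label{mult}
Let $\mathcal A$ have weight $e^{-u}$, and let $\tau\ge\log^2t$. Consider its descendants at time $t+\tau$ whose lags satisfy $|Y(s)-Y(t)-2(s-t)|\le\tau/20$ throughout. W.o.p.\ they weigh at least $e^{-u-1.6\tau}$.
\end{lem}

\begin{proof}
The number of descendants of one particle is geometric with mean $e^\tau$. So with probability at least $1-Ce^{-c\tau}$ there are at least $e^{\tau/2}$ of them, and at least half satisfy the constraint. By Markov's inequality, w.o.p.\ the particles of $\mathcal A$ for which this happens carry half of its weight.
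\end{proof}

\section{Simple properties of the front}\label{sec:simple}

Fix a small $\eps>0$, whose size is settled in Section~\ref{sec:fine}, and put $w=t^{3\eps}$. Define
\[
\gamma(t)=-\log\sum_iM_i(t)e^{-Y_i(t)},\qquad\bar\gamma(t)=\sup_{s\le t}\gamma(s),\qquad U(K,t)=-\log\sum_{i:\,K_i(t)\le K}e^{-Y_i(t)} .
\]
For large $t$ we have $U\ge0$, and $\gamma(t)\le K+U(K,t)$ for every $K$. We call an integer $K$ \emph{dominant} if $K+U(K,t)\le\gamma(t)+\log^2t$. Dominant losses exist because $K_i\le7t$.

The process $e^{-\gamma}$ is a supermartingale. After $\gamma$ reaches a level $j$, it therefore returns to $j-2\log j$ with probability at most $j^{-2}$. Together with the definition of $\gamma$, this shows that for large $t$
\begin{equation}\label{ahead}
\gamma(t)\ge\bar\gamma(t)-\log^2t,\qquad\zeta(t,\cdot)\le Ce^{y-\gamma(t)}\ \text{ at lag }y .
\end{equation}
Our wall will be the adapted process
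\[
g(t)=\frac t{1+t}+\inf_{s\le t}\Big[\bar\gamma(s)+(1+t)^{1/3+3\eps}-(1+s)^{1/3+3\eps}\Big].
\]
It satisfies $(1+t)^{-2}\le\dot g\le2(1+t)^{-2/3+3\eps}$. Call a time $t$ \emph{regular} if $\bar\gamma(t)\le t^{1/3+\eps}$.

\begin{lem}\label{small}
At a large regular integer time $t$, all dominant losses exceed $t^{1/3-\eps}$.
\end{lem}

\begin{proof}
Let $k=\lfloor t^{1/3-\eps}\rfloor$ and $T=\lceil C_1k^2w\rceil$. Take an integer $s\in[t/2,t]$ and put $u=U(k,s)$. By (M1), no particle with loss at most $k$ has lag below $u-w$ during $[s,s+T]$.

Since $\zeta\le6$, a unit interval contains at most $Ce^k$ such particles. At each integer time, those with lag above $u+2k$ thus weigh at most $Ce^{-u-k}$. By (M1) their descendants at time $s+T$ weigh at most $e^{-u-k+w}$ in all. The remaining particles lie in $[u-w,u+2k]$ at all integer times, so their expected weight is at most $Ce^{-u-cT/k^2}$.

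For $C_1$ large we conclude that $U(k,s+T)\ge u+w$. Iterating gives $U(k,t)\ge ct/k^2$, which exceeds $\gamma(t)+\log^2t$.
\end{proof}

\begin{lem}\label{lip}
There is $c_1>0$ with the following property. Let $t$ be a large regular integer at which all dominant losses are at least $k$, where $k\ge\frac12t^{1/3-\eps}$. Let $T\in[c_1k^2w,2c_1k^2w]$ be an integer. Then $\bar\gamma(t+T)\le\bar\gamma(t)+Cw$. Moreover, at some time in $[t+T,t+T+Cw]$, we have $\zeta>\alpha_0$ at a point with lag at most $\bar\gamma(t)+Cw$.
\end{lem}

\begin{proof}
There are integers $K$ and $y$ such that the particles with $K_i\in(K-1,K]$ and $Y_i\in[y,y+1)$ have weight $e^{-u}$, with $u+K\le\gamma(t)+\log^2t$. Then $K\ge k$. Also $u-1\le y\le u+K+C$, because $\zeta\le6$. Put
\[
y_1=\gamma(t)-w,\qquad y_0=\min(y+1.9w,\ y_1-k/2).
\]
Apply Lemma~\ref{mult} with $\tau=w$. Then require the descendants to stay above $y_0$, to stay below $y_1$ from time $t+2w$ on, and to end in $[y_1-2,y_1-1]$ at time $t+T$.

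If $y_0=y+1.9w$, this has Brownian probability at least
\[
t^{-C}\exp\big(-CT/k^2-C(y_1-y_0)^2/T\big)\ge e^{-w/10},
\]
provided $c_1$ is small. Otherwise $y_0\ge u+k/3$, and the probability is at least $e^{-Cw}$. In both cases (M2) applies and yields particles of weight at least $e^{-u-Cw}$. By \eqref{ahead} their losses are at most $K+Cw$. This proves the first claim.

There are at least $e^{K-Cw}$ of these particles. Apply Lemma~\ref{mult} to them with $\tau=C_2w$. If $\zeta\le\alpha_0\le\frac14$ along all the resulting paths, we obtain a mass of at least $e^{\tau/10-Cw}$ in an interval of length $\tau$. For $C_2$ large this contradicts $\zeta\le6$.
\end{proof}

Call a regular time $s$ \emph{good} if $|\gamma(s)-g(s)|\le s^{4\eps}$ and
\begin{equation}\label{good}
\zeta(s,\cdot)\le e^{-s^\eps}\text{ at lags below }g(s)-s^{4\eps},\qquad
|\zeta(s,\cdot)-1|\le s^{-1/16}\text{ at lags in }[g(s)+s^{4\eps},2s].
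\end{equation}

\begin{lem}\label{goodlem}
If $t$ is large and all times in $[t/8,t]$ are regular, then all times in $[t/4,t]$ are good.
\end{lem}

\begin{proof}
Lemmas~\ref{small} and~\ref{lip} give $\bar\gamma(s)-\bar\gamma(s')\le Cw+Ct^{-2/3+2\eps}(s-s')$ for $t/8\le s'\le s\le t$. By the definition of $g$, it follows that $|g-\bar\gamma|\le Cw$ on $[t/4,t]$. With \eqref{ahead}, this gives everything except the last part of \eqref{good}.

By Lemma~\ref{lip} there is $s'\in[s-Cw,s-w]$ at which $D(s',\alpha_0)$ has lag at most $\bar\gamma(s)+Cw$. The last part of \eqref{good} now follows from (K2) and Lemma~\ref{bulk}.
\end{proof}

\section{Estimating $U(K,t)$: finer bounds, and proof of Proposition~\ref{reduce}}\label{sec:fine}

By \eqref{HJ}, an error in $u$ produces an error in $\K$ that can be about $\K^{2/3}$ times larger. To follow losses of size $N$ we thus need to know $u$ to a precision better than $N^{1/3}$.

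Let $N$ be a large integer and $\eta=N^{-1/1000}$. In this section $A\lesssim B$ and $A=\Ot(B)$ mean that $|A|\le N^{C\eps}B$, where $C$ is an absolute constant. We take $\eps$ so small that these factors are negligible compared with the finitely many powers of $\eta$ that occur below.

A \emph{block} is an interval $[t,t+\Delta]$ of good times, with endpoints in $N^{-10}\mathbb Z$, such that $\eta^{1/5}N\le t\le N^4$ and $\eta t/2\le\Delta\le2\eta t$. Put $\ell_-(s)=s^{1/3-3\eps}$. For $0\le u\le g(t)$ and $J>0$, let $\Phi_J(u)$ be the value at time $t+\Delta$ of the solution of
\[
\dot u(s)=F(J/\Delta)/\ell(s)^2,\qquad\ell(s)=\max\big(g(s)-u(s),\ell_-(s)\big),\qquad u(t)=u .
\]
We have $t^{1/3}\lesssim\ell\lesssim t^{1/3}$, and $\ell$ changes by a factor $1+\Ot(\eta)$ over the block. The map $\Phi_J$ has slope in $[1,1+\Ot(\eta)]$, and
\begin{equation}\label{diffPhi}
\Phi_{J'}(u)-\Phi_J(u)=\big(F(J'/\Delta)-F(J/\Delta)\big)\,\Delta\,\ell(t)^{-2}\big(1+\Ot(\eta)\big).
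\end{equation}
When $J<\Delta$, let $r$ solve $p(r)=J/\Delta$ and put $\Xi=r^2J/\ell(t)^2$. Then $\eta^{2/3}J^{1/3}\lesssim\Xi\lesssim\eta^{2/3}J^{1/3}$.

Define $U^\circ$ like $U$, but keeping only the particles with lag at most $g(t)+2N^{2/5}$. Put $\delta_N=\eta^{14/13}N^{1/3}$.

\begin{prop}\label{block}
Almost surely, the following holds for all large $N$, all blocks, and all integers $0\le K\le20N$ and $J\ge1$.

(a) Let $\mathcal A$ be the set of particles counted in $U(K,t)$, or in $U^\circ(K,t)$. Let $e^{-u'}$ be its weight and $u=\min(u',g(t))$. The descendants of $\mathcal A$ whose loss increases by at most $J$ during the block have final weight at most $\exp\big(-\Phi_J(u)+\eta^{3/2}(N+J)^{1/3}\big)$.

(b) If $U^\circ(K,t)\le u\le g(t)-\frac32\ell_-(t)$ and $\eta^2N\le J\le\min(20N,(1-\eta)\Delta)$, then
\[
U^\circ\big(K+\lceil(1+\eta^{1/13})J\rceil,\ t+\Delta\big)\le\Phi_J(u)+\delta_N .
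\]
\end{prop}

We defer the proof to Section~\ref{sec:block}. Part (a) lets us trace a population backwards in time.

\begin{lem}\label{ancestry}
Let $t_0<\dots<t_n$ delimit consecutive blocks, and let $K_n\le N$ be an integer with $U(K_n,t_n)<(g-2\ell_-)(t_n)$. There are integers $K_0\le\dots\le K_n$ such that, with $u_j=\min(U(K_j,t_j),g(t_j))$ and $J_j=K_{j+1}-K_j+1$,
\begin{equation}\label{anc}
u_{j+1}\ge\min\big(\Phi_{J_j}(u_j)-2\eta^{3/2}N^{1/3},\ g(t_{j+1})\big).
\end{equation}
Moreover $u_j<(g-2\ell_-)(t_j)$ whenever $t_j\ge5N/\eta$.
\end{lem}

\begin{proof}
Sort the particles counted in $U(K_{j+1},t_{j+1})$ by their loss at time $t_j$, rounded up. Let $K_j$ be the value that carries the most weight. Proposition~\ref{block}(a) gives \eqref{anc}.

If $t_j\ge5N/\eta$ then $J_j/\Delta\le\frac12$. If also $u_j\ge(g-2\ell_-)(t_j)$, the flow raises $u_j$ by at least $c\eta t_j^{1/3+6\eps}$. This is much more than the increase of $g$ and the error in \eqref{anc}. The inequality $u\ge g-2\ell_-$ would then persist up to $t_n$, which is excluded.
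\end{proof}

\subsection{All large times are regular}

The next lemma says that a population is eventually overtaken by its own lighter relatives.

\begin{lem}\label{overtake}
Let $t$ be a large integer such that all times in $[t/8,t]$ are regular, and let $N=\lfloor t^{1/3}/\log t\rfloor$. Then $U(N,t)\ge(g-2\ell_-)(t)$.
\end{lem}

\begin{proof}
Suppose not. Divide $[t/2,t]$ into blocks of lengths $\Delta_j\sim\eta t_j$ and apply Lemma~\ref{ancestry} with $K_n=N$.

By \eqref{good}, apart from a set of weight $e^{-ct}$, each particle counted in $U(K_0,t_0)$ had lag at most $g+N^{2/5}$ at some time of $N^{-10}\mathbb Z\cap[t_0-2N,t_0]$. By (M1), one of these times $s$ satisfies $U^\circ(K_0,s)\le u_0':=u_0+2\log^2t$.

Let the first block start at $s$; this changes its flow by at most $1$. Apply Proposition~\ref{block}(b) repeatedly, with
\[
J_j'=2J_j+\lceil2N\Delta_j/t\rceil,\qquad u'_{j+1}=\Phi_{J'_j}(u'_j)+\delta_N .
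\]
As long as its hypothesis on $u$ holds, we obtain particles of weight at least $e^{-u'_j}$ and loss at most $6N$. Since $\gamma\le K+U$, this gives $g(t_j)-u_j'\le7N$.

We have $F(J_j/\Delta_j)-F(J_j'/\Delta_j)\ge c(N/t)^{1/3}$. By \eqref{diffPhi}, $\Phi_{J_j}-\Phi_{J_j'}\gtrsim\eta N^{1/3}$, which is much larger than $\delta_N$. Also, two solutions of the same flow with $\ell_-\le g-u\le8N$ separate at exponential rate at least $c/N^3$. By induction,
\[
u_{j+1}-u'_{j+1}\ge(1+c\Delta_j/N^3)(u_j-u_j')_++1 .
\]
In particular the hypothesis on $u$ never fails. We reach $7N\ge u_n-u_n'\ge\exp(c\log^3t)$, a contradiction.
\end{proof}

By (K3) and \eqref{ahead}, there are arbitrarily large $t_1$ with $\bar\gamma(t_1)\le Ct_1^{1/3}$. All times in $[t_1/16,t_1]$ are then regular. As long as regularity persists, Lemmas~\ref{small}, \ref{goodlem} and~\ref{overtake} show that dominant losses exceed $t^{1/3}/\log t$. Lemma~\ref{lip} then gives $\bar\gamma(t)\le Ct^{1/3}\log^2t$, so regularity never fails. Therefore all large times are good, $g$ is a wall, and
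\begin{equation}\label{apriori}
t^{1/3}/(2\log t)\le g(t)\le t^{1/3}\log^3t .
\end{equation}

\subsection{Proof of Proposition~\ref{reduce}}

It remains to prove the first two bounds in \eqref{consistent}. Since $g$ and $G$ are Lipschitz and $\kappa$ increases, it suffices to consider large integers $t$. Let $N=\lceil t^{1/3+\eps}\rceil$. Choose $t_0\in[\eta^{1/5}N,2\eta^{1/5}N]$ and divide $[t_0,t]$ into $n=\Ot(1/\eta)$ blocks.

\subsubsection*{Step 1: the particles do no better than the characteristics}

Apply Lemma~\ref{ancestry} to a dominant loss $K_n$. Then $u_n\le g(t)-\frac12t^{1/3-\eps}$. Let $j$ be the least index such that $u_i<(g-2\ell_-)(t_i)$ for all $i\ge j$; we have $t_j\le6N/\eta$. For $i\ge j$, \eqref{legendre} and \eqref{HJ} show that $\K$ increases by at most $J_i$ along the flow from $u_i$. With $\K_i=\K(u_i,t_i)$, \eqref{anc} and \eqref{HJ} therefore give
\begin{equation}\label{Kstep}
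\K_{i+1}\le\K_i+J_i+\Ot\big(\eta^{3/2}N^{1/3}\K_{i+1}^{2/3}\big).
\end{equation}

We use this twice. First, starting from $\K_j\le t_j$, it gives $\K_n\le8N/\eta$. As $t$ is arbitrary and $\partial_t\K\le1$, we conclude that $\K(g(s)-3\ell_-(s),s)\le s^{1/2}$ for all large $s$.

Second, either $j=0$ and $\K_j\le t_0$, or $u_j\ge(g-3\ell_-)(t_j)$ and so $\K_j\le t_j^{1/2}$. In both cases \eqref{Kstep} gives $\K_n\le K_n+3\eta^{1/5}N$. Since $K_n$ is dominant,
\begin{equation}\label{Gupper}
G(t)\le u_n+\K(u_n,t)\le g(t)+4\eta^{1/5}N .
\end{equation}

\subsubsection*{Step 2: the particles follow the characteristics}

We claim that
\begin{equation}\label{follow}
u\le(g-3\ell_-)(t)\ \text{ and }\ \K(u,t)\le N\quad\Longrightarrow\quad U\big(\K(u,t)+\eta^{1/15}N,\,t\big)\le u .
\end{equation}

Note first that if a characteristic has $\ell\le2\ell_-$ at a large time $s$, then $f(r(s))\ge s^{-\eps}$. Otherwise $r\le2$, so $g(s)\le\frac4\pi g(t_b)$, and integrating $\dot u$ with \eqref{apriori} gives $u(s)=o(g(s))$. Thus $\dot u>\dot g$, and $\ell$ decreases from then on. So a characteristic with $\ell>2\ell_-$ has had this property at all earlier large times.

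We define a new sequence backwards from $u_n=u$. Given $u_{j+1}$, let $\bar u$ be the characteristic through $(u_{j+1},t_{j+1})$. Stop if $\bar u(t_j)<2\eta^{1/14}N^{1/3}$. Otherwise let $\bar J=\bar p\Delta$ be the increase of its $K$ over the block. By convexity,
\[
F(\bar p)-F(p(s))\le|F'(\bar p)|\big(p(s)-\bar p\big),
\]
and the right side has mean zero over the block. Hence $\Phi_{\bar J}(\bar u(t_j))\le u_{j+1}+\Ot(\eta\Xi)$. Put
\[
J_j=\min\big(\max(\lceil\bar J\rceil,\lceil\eta^2N\rceil),\lfloor(1-\eta)\Delta\rfloor\big),\qquad u_j=\bar u(t_j)-2\delta_N .
\]
Raising $J$ lowers the flow. Lowering it to $\lfloor(1-\eta)\Delta\rfloor$ raises the flow by $\Ot(\eta^2t_j^{1/3})=\Ot(\eta^{5/3}N^{1/3})$. Using \eqref{HJ}, we find by induction that $\K(u_j,t_j)\le2N$, that $u_j<(g-2\ell_-)(t_j)$, and that
\begin{equation}\label{back}
\Phi_{J_j}(u_j)+\delta_N\le u_{j+1},\qquad\K(u_j,t_j)+J_j\le\K(u_{j+1},t_{j+1})+\Ot(\eta^{14/13}N).
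\end{equation}

Let $i$ be the least index for which $u_i$ gets defined. We show that $U^\circ(K,t_i)\le u_i$ for some $K\le\K(u_i,t_i)+\Ot(\eta^{1/14}N)$. The rightmost particle gives $U^\circ(\lceil7t_0\rceil,t_0)\le\log^2N$, which settles the case $i=0$.

If $i>0$, the stopping rule and \eqref{HJ} give $t_i\le\K(u_i,t_i)+\Ot(\eta^{1/14}N)$. In particular $i<n$, so $u_i\ge\eta^{1/14}N^{1/3}$. Apply Proposition~\ref{block}(b) with $J=\lfloor(1-\eta)\Delta\rfloor$ on every block from $t_0$ to $t_i$. The bound on $U^\circ$ remains $\Ot(\eta^{1/13}N^{1/3})$, which is much smaller than both $g(t_0)$ and $u_i$. The final loss is at most $t_i+\Ot(\eta^{1/13}N)$, as required.

From $t_i$ onwards we apply Proposition~\ref{block}(b) with the $J_j$. Then \eqref{back} yields \eqref{follow}.

\subsubsection*{Step 3: conclusion}

Let $u^*=(g-3\ell_-)(t)$. By \eqref{follow} and Lemma~\ref{overtake}, $\K(u^*,t)\ge t^{1/3}/(2\log t)$. So $u^*+\K(u^*,t)$ exceeds the right side of \eqref{Gupper}. The point used in \eqref{Gupper} lies below $u^*$, so by convexity the minimum defining $G$ is attained below $u^*$. Hence $\kappa(t)\ge t^{1/3}/(2\log t)$. Applying \eqref{follow} at the minimiser gives $\gamma(t)\le G(t)+\eta^{1/15}N$. With \eqref{Gupper} this proves \eqref{consistent}.\qed

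\subsection{Proof of Proposition~\ref{block}}\label{sec:block}

Put $A=\eta^{3/5}(N+J)^{1/3}$ and $\beta=t^{-1/3}$, so that $\Xi\ll A\ll\ell$. In both parts we use a coordinate $z=(y-y_0(s))/\Lambda(s)$, where $\Lambda=\ell+O(A)$ and $|\dot y_0|+|\dot\Lambda|\lesssim t^{-2/3}$.

The motion of the boundaries is absorbed by raising an eigenfunction to a power close to one. If $\psi>0$ solves $\psi''=(\mathcal V-E)\psi$, and $\Psi=\psi(z)^{1\mp\beta}$, then completing the square in $\psi'/\psi$ gives
\begin{equation}\label{power}
\pm\Big[\Lambda^2(\partial_s+\partial_y^2)\Psi-(1\mp\beta)(\mathcal V-E)\Psi\Big]\le\frac{(\Lambda^2\partial_sz)^2}\beta\,\Psi\lesssim\beta(1+z)^2\Psi .
\end{equation}

\begin{proof}[Proof of (a)]
If $J>(1-\eta)\Delta$ then $\Phi_J(u)-u\lesssim\eta^{5/3}J^{1/3}$, and (M1) suffices. Otherwise $q\ge c\eta$. Take $y_0=g-\ell-A$ and $\Lambda=\ell+2A$. Stop particles at lag $y_0+1$, and put
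\[
\Psi=\psi_r(z)^{1-\beta}+N^{-20},\qquad V=(1-\beta)r^2\Lambda^{-2}\mathbf 1_{z>1},\qquad\dot h=(\omega^2-N^{1/6}\beta)\Lambda^{-2}.
\]

We check that $\mathcal L\Psi\le0$. For $z\le\eta^{-2}$, \eqref{power} shows that the first term of $\Psi$ contributes at most $-\frac12N^{1/6}\beta\psi_r^{1-\beta}$ to $\Lambda^2\mathcal L\Psi$. For $z\le1$ this dominates the contribution of the constant, because $\psi_r\ge N^{-2}$ there. For $z>1$ the constant contributes at most $-\beta N^{-20}$. This dominates the first term when $z>\eta^{-2}$, since $\psi_r\le e^{-c\eta(z-1)}$.

Lemma~\ref{mart}(a) thus gives $S\le2e^{-u+\log^2t}$. Since $\omega^2=f+r^2p$,
\[
h(s)\ge u(s)-u-\Ot(\eta A),\qquad h(t+\Delta)=\Phi_J(u)-u+\Xi+\Ot(\eta A).
\]

We may discard the particles whose lag exceeds $t$ during the block. By \eqref{good}, any other descendant that loses at most $J$ spends time at most $J/(1-\eta)$ in $\{z>1\}$. So it has $\int V\le\Xi+\Ot(\eta A)$. It cannot have been stopped: as $y_0(s)\le u(s)-A$, its term would be at least $e^{-u+A/2}$. Since $\Psi\ge N^{-20}$, these descendants weigh at most $\exp(-\Phi_J(u)+\Ot(\eta A))$.
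\end{proof}

\begin{proof}[Proof of (b)]
By monotonicity we may take $u=U^\circ(K,t)$. Then $\ell=g-u(\cdot)$ throughout the block.

\emph{Preparation.} Apply Lemma~\ref{mult} with $\tau=N^{1/5}$. During a further time $N^{4/5}$, require the descendants to stay above $u+1.9\tau$ and to end below $g(t)-\tau$. This has Brownian probability at least $N^{-C}$. By (M2) we obtain, at time $t'=t+\tau+N^{4/5}$, particles of weight at least $e^{-u-1.7\tau}$. They have lost at most $7N^{4/5}$ since time $t$.

\emph{A subsolution.} For $s\ge t'$ take
\[
y_0=u(s)+1.8\tau+A(s-t')/\Delta,\qquad\Lambda=g-y_0,\qquad V=\lambda\zeta,\qquad\lambda=(1-\eta^{0.99})r^2/\ell(t)^2 .
\]
Let $w'=N^{1/10}/\ell(t)$, so that $rw'\le1$. By \eqref{good} and $\zeta\le6$,
\[
\Lambda^2V\le\mathcal V(z)+N^{-20},\qquad\mathcal V=r^2\mathbf 1_{z>1}+6r^2\mathbf 1_{|z-1|\le w'} .
\]
Let $\psi$, with $\max\psi=1$, be the Dirichlet ground state of $-\partial_z^2+\mathcal V$ on $[0,1+N^{2/5}/\ell(t)]$, and let $E$ be its eigenvalue. We have $qN^{2/5}/\ell(t)\ge N^{1/20}$, and $\psi_r\le C/r$ for $|z-1|\le w'$. Using a truncation of $\psi_r$ as a test function therefore gives $\omega^2\le E\le\omega^2+Cw'$.

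In particular $E<r^2$. So $\psi$ is concave on $[0,1-w']$, and convex and decreasing afterwards. Hence $\psi\ge N^{-2}$ at the prepared particles.

Take $\Psi=\psi(z)^{1+\beta}$ and $\dot h=(E+N^{1/6}\beta)\Lambda^{-2}$, with $h(t')=0$. By \eqref{power}, $\mathcal L\Psi\ge0$. Also
\[
\dot h\le\dot u+\big(\Xi+\Ot(\eta A)\big)/\Delta\le\dot y_0 .
\]
So every term of $S$ is at most $e^{-u-1.8\tau}$, and Lemma~\ref{mart}(b) applies. Write $\Delta K_i$ for the loss during the whole block. Since $\lambda J=\Xi+\Ot(\eta A)$ and $\lambda N^{4/5}\ll\eta A$, we obtain
\begin{equation}\label{laplace}
\sum_{i:\,Y_i\le g+2N^{2/5}}e^{-Y_i(t+\Delta)-\lambda\Delta K_i}\ge\exp\big(-\Phi_J(u)-\lambda J-\Ot(\eta A)\big).
\end{equation}

\emph{Concentration of the loss.} By \eqref{laplace} there is an integer $J'\in[1,7\Delta]$ such that the particles in this sum with $\Delta K_i\in[J'-1,J']$ weigh at least
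\begin{equation}\label{pigeon}
\exp\big(-\Phi_J(u)+\lambda(J'-J)-\Ot(\eta A)\big).
\end{equation}
Comparing with part (a) gives
\[
\Phi_{J'}(u)-\Phi_J(u)+\lambda(J'-J)\le2\eta^{3/2}(N+J')^{1/3}.
\]
Let $x=|J'-J|/J$. Recall that $F'=-r^2$ and that $-rp'/p$ is bounded. By \eqref{diffPhi}, the left side is at least $\Xi x\big(c\min(x,1)-C\eta^{0.99}\big)$. As $\eta^{4/3}N^{1/3}\lesssim\Xi\lesssim\eta^{2/3}N^{1/3}$, we deduce that $x\lesssim\eta^{1/12}$ and $\lambda|J'-J|\le\Xi x\lesssim\eta^{13/12}N^{1/3}$. Now \eqref{pigeon} proves (b).
\end{proof}

\section{Self-consistent walls: proof of Proposition~\ref{stable}}\label{sec:det}

This section is deterministic, and we fix a wall that satisfies \eqref{consistent}. From now on $s=\log\kappa(t)$ serves as a clock. Define $\vt$, $\mu$ and $b$ by
\begin{equation}\label{clock}
\vt=\frac{\pi^2t}{\kappa^3},\qquad\dd\mu=\frac{\pi^2\,\dd t}{\kappa^3}=b\,\dd s,\qquad\text{so that}\quad\frac{\dd\vt}{\dd s}=b-3\vt .
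\end{equation}
Let $b_*=3\sqrt3/2$ and $\vt_*=b_*/3$. Fix a large label $\sigma_0$, let $s_0=s(t_b(\sigma_0))$, and put
\[
\mathcal E(S)=\int_{s_0}^S(b-b_*)^2\,\dd s,\qquad I(S)=\int_{s_0}^S(b-b_*)\,\dd s,\qquad I^*(S)=\max_{[s_0,S]}I .
\]
We normalise $\mu$ so that $\mu=b_*s+I$.

\begin{prop}\label{lyap}
For all large $S$,
\[
\tfrac16\mathcal E(S)+2b_*I(S)\le\tfrac{50}{27}b_*I^*(S)+C+C\sqrt{\mathcal E(S)} .
\]
\end{prop}

\begin{prop}\label{Ilower}
We have $\limsup_{S\to\infty}I(S)>-\infty$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{stable}]
Apply Proposition~\ref{lyap} at the points where $I=I^*$. Since $50/27<2$, it shows that $I^*$ is bounded. Apply it next along a sequence given by Proposition~\ref{Ilower}. This shows that $b-b_*$ is square integrable, and \eqref{clock} gives $\vt\to\vt_*$. By \eqref{lead}, $G'\sim\pi^2/\kappa^2$. Thus $g\sim G\sim3\pi^2t/\kappa^2$, and $g^3/t\to27\pi^2\vt_*^2=81\pi^2/4$.
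\end{proof}

\subsection{Estimates along a characteristic}

Since $p\le Cr^{-3}$ and $r\ge g/\xi$, a characteristic has $K\le\xi^3(\log t)^C$. So every label $\sigma\ge\sigma_0$ is the leading one at a unique time $t_e(\sigma)$, and $\log t$ is comparable to $\sigma$ on $[t_b,t_e]$. We only consider this time interval.

Put $\hat s(\sigma)=s(t_e(\sigma))$, and let $\hat s_\sigma$ be its derivative. In this section $\oo$ denotes any quantity that is $O(e^{-c\sigma})$, and $A\lesssim B$ means $A\le\sigma^CB$.

Let $\tilde p=p-f/r^3=H-\pi^2\phi e^{-2\rho}$. By \eqref{ident}, $\dd\tilde p/\dd\rho=-\pi^2\phi'e^{-2\rho}$, so $\tilde p=O(e^{-5\rho})$. Define
\[
P=K+\tfrac13\lambda^{-3/2}-\tilde p\,t,\qquad Q=\frac{\lambda P}L,\qquad\nu=\frac ZQ,\qquad B=\frac R\nu,\qquad v=\frac{\kappa(t)}L,\qquad j=\frac{\pi^2}{\kappa^2\dot g}.
\]
At time $t_b$ we have $P=\xi^3/3$ and $\nu=3$.

From here on we use $(\sigma,\rho)$ as coordinates, which is a locally bi-Lipschitz change of variables. A prime denotes $\partial_\rho$, and \emph{$\partial_\sigma$ is now taken at fixed $\rho$}. Then $\partial_\sigma t=Rt'$. Equations \eqref{char}, \eqref{char2} and \eqref{RZ} give, almost everywhere,
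\begin{equation}\label{rules}
\begin{gathered}
(\log L)'=1-\phi v^2j,\qquad\partial_\sigma\log L=Z+R(1-\phi v^2j),\qquad R'=Z,\\
\mu'=j/v,\qquad\partial_\sigma\mu=Rj/v,\qquad\partial_\sigma\log P=\nu,\qquad m:=(\log P)'=\phi'\vt v^3/Q .
\end{gathered}
\end{equation}
For the formula for $\partial_\sigma\log P$, note that $K+\frac13\lambda^{-3/2}$ has time derivative $\tilde p$, and has derivative $LZ/\lambda$ with respect to $\sigma$ at fixed $t$.

\begin{lem}\label{basic}
(i) At time $t_e$, each of $v$, $Q$, $\hat s_\sigma/\nu$ and $b/(1+B)$ equals $1+\oo$.

(ii) For large $t$, $\vt\ge0.33$ and $\kappa/g\le1.005/(1+\vt)$.

(iii) We have $\hat s=3\sigma+O(1)$, and on $[t_b,t_e]$
\begin{gather*}
t\le C\xi^3e^{3\rho},\qquad m\le Ce^{-2\rho},\qquad\xi^3/3\le P\le C\xi^3,\qquad\xi/2\le L\le\min(\xi e^\rho,2e^{\hat s}),\\
\sigma^{-C}\le v\le2,\qquad Q+B+\vt\lesssim1,\qquad\nu\le(1+Ce^{-2\rho}+\oo)\,\hat s_\sigma .
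\end{gather*}

(iv) Let $\mathcal A$ be one of $R$, $\nu$, $\hat s_\sigma$, multiplied by a fixed polynomial in $B,m,v,\vt$ whose coefficients are bounded Lipschitz functions of $\rho$. Then along the characteristic $\int\mathcal A(1-j)\,\dd\rho=\oo\,\hat s_\sigma$.
\end{lem}

\begin{proof}
By \eqref{lead} and \eqref{consistent}, $v=1+\oo$ at time $t_e$. They also show that
\[
\mathfrak e(t):=g(t)-\int^t\pi^2\kappa^{-2}\,\dd t'=O(t^{1/3-c}).
\]
As $Z>0$, we have $v\le1+\oo$ on $[t_b,t_e]$. Integrating \eqref{char2} then gives $L\ge\xi-\oo\kappa$, so $L\ge\xi/2$. From $G\le u+K$ we get $\ell\le e^{\hat s}(1+\oo)$, so $L\le2e^{\hat s}$. The bounds $L\le\xi e^\rho$ and $v\ge\sigma^{-C}$ follow from $\lambda\ge\xi^{-2}$ and $L\le2g$.

Since $t_b\le\kappa(t_e)$, we have $\xi\lesssim t_e^{1/9}$. So $f=\pi^2-\oo$ after time $\sqrt{t_e}$, and $u(t_e)\ge(1-\oo)\pi^2t_e/\kappa^2$. As $G=u+\kappa$ at $t_e$, this proves the second bound in (ii).

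That bound implies $t\le Cg^3\le C\xi^3e^{3\rho}$. Hence $m=\pi^2\phi'e^{-2\rho}t/P\le Ce^{-2\rho}$. It follows that $P\le C\xi^3$, that $P(t_e)/P\le1+Ce^{-2\rho}$, and that $P(t_e)=e^{\hat s}(1+\oo)$. This gives $\hat s=3\sigma+O(1)$ and $Q(t_e)=1+\oo$.

Convexity of $\K$ gives $\lambda(K-\kappa(t))\le g$. Since $\lambda\le1$ and $P\lesssim t_b\le K$, we get $Q\lesssim1$. By \eqref{RZ}, $P\nu=LZ/\lambda$ increases along the characteristic, so $B'\le Q+mB$. Thus $B$ and its total variation are $\lesssim1$.

By \eqref{lead}, at $t_e$ we have $\dd\kappa/\dd\sigma=P\nu+O(R+Z)$ and $\dd\mu/\dd\sigma=(R+Z)(1+\oo)$. This completes (i) and gives the bound on $\nu$. In particular $b\ge1-\oo$, and \eqref{clock} yields $\vt\ge0.33$.

In (iv), the functions $\log L$, $\log v$, $\log\vt$ and $\log m$ have total variation $O(\sigma)$. So the supremum and the total variation of $\mathcal A$ are $\lesssim\hat s_\sigma$. Since $(1-j)\,\dd\rho=\dd\mathfrak e/L$ and $\mathfrak e/L=\oo$, an integration by parts concludes the proof.
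\end{proof}

\subsection{Proof of Proposition~\ref{lyap}}

From $Q=Pe^{2\rho}/L^3$ and \eqref{rules} we obtain
\[
\partial_\sigma Q-(RQ)'=Z-4QZ-2RQ-RQm,\qquad(R^2/\nu)'=2RQ-B^2\partial_\sigma m .
\]
Adding these gives the identity on which the proof is based:
\begin{equation}\label{key}
\Big(\frac{R^2}\nu-R-RQ\Big)'+\partial_\sigma Q+\mathcal P=0,\qquad\mathcal P=4Q^2\nu+\phi'\vt v^3R+B^2\partial_\sigma m .
\end{equation}
We bound $\mathcal P$ from below by exact derivatives, in a way that is sharp for the self-similar wall, and then integrate.

That wall is described by two profiles, one for each end of a characteristic. Let $v_1(\rho)$ and $v_2(\varrho)$ solve
\[
v_1'=\frac1{b_*}-v_1+\phi v_1^3,\quad v_1(\rho_0)=\frac{R_0}{b_*};\qquad
-\frac{\dd v_2}{\dd\varrho}=\frac1{b_*}-v_2+v_2^3,\quad v_2(0)=1 .
\]
Put $Q_1=\vt_*v_1'$ and $Q_2=-b_*\,\dd v_2/\dd\varrho$. We always evaluate $v_2$ and $Q_2$ at $\varrho=\hat s(\sigma)-\rho$. Then
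\begin{equation}\label{Qeq}
Q_1'=(3\phi v_1^2-1)Q_1+\phi'\vt_*v_1^3,\qquad Q_2'=(3v_2^2-1)Q_2 .
\end{equation}
With $v_\infty=1/\sqrt3$ we have the factorisation
\begin{equation}\label{double}
1/b_*-v+v^3=(v-v_\infty)^2(v+2v_\infty).
\end{equation}
Hence $v_1\uparrow v_\infty$, with $v_\infty-v_1=O(1/\rho)$ and $Q_1=O(\rho^{-2})$. Likewise $v_2\downarrow v_\infty$, with the same bounds in $\varrho$. We also have
\begin{equation}\label{v1}
v_1\ge\frac r{b_*(1+r)},\qquad Q_1\ge\frac1{3(1+r)} .
\end{equation}

The last term of $\mathcal P$ has no sign. It is controlled by the following calculus lemma, which we prove at the end of this subsection.

\begin{lem}\label{mix}
Put $z=\vt v$, $z_*=\vt_*v_1$, $\Gamma=v^3/Q$ and
\[
W=\vt v^4-4\vt_*v_1^3v+2\vt_*v_1^4+\vt_*^2v_1^4/\vt .
\]
Then
\[
\phi'\,\Gamma\,\frac{(B^2-z_*^2)(z-B)}B\le\phi'W+8Q_1\phi\,v_1(v-v_1)^2+\phi'\,\frac{1+r}2\,\frac{(\vt-\vt_*)^2}\vt .
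\]
Moreover $\int_{\rho_0}^\infty(1+r)\phi'\,\dd\rho\le5$.
\end{lem}

\subsubsection*{Step 1: a lower bound for $\mathcal P$}

We write $\simeq$ and $\succeq$ for relations that hold up to terms whose integral along a characteristic is $O(\sigma^{-2}b\,\hat s_\sigma)$, with $b$ evaluated at $t_e$. By Lemma~\ref{basic}(iv) we may insert or remove a factor $j$ in the terms below. Since $\int Q_1Q_2\,\dd\rho=O(\sigma^{-2})$,
\[
4Q^2\nu\ge8(Q_1+Q_2)Z-4(Q_1+Q_2)^2\nu\succeq(8Q_1Z-4Q_1^2\nu)+(8Q_2Z-4Q_2^2\hat s_\sigma).
\]

Let $\hat R=R+\hat s_\sigma$. Let $\mathsf D=\partial_\sigma+\hat s_\sigma\partial_\rho$ be the derivative at fixed $\varrho$, so that $v\,\mathsf D\mu=j\hat R\ge0$. We write one half of $8Q_2Z$ using $Z=\hat R'$, and the other half using $Z=\mathsf D\log L-\hat R(1-\phi v^2j)$. With \eqref{Qeq} this gives
\[
8Q_2Z=(4Q_2\hat R)'+4Q_2\,\mathsf D\log L+4Q_2(\phi v^2j-3v_2^2)\hat R .
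\]
We have $\hat R\le2b\hat s_\sigma$ and $\int Q_2(1-\phi)\,\dd\rho=O(\sigma^{-2})$. So the last term is $\simeq4Q_2(v^3-3v_2^2v)\mathsf D\mu$, which is at least $-8Q_2v_2^3\,\mathsf D\mu$. Hence
\[
8Q_2Z-4Q_2^2\hat s_\sigma\succeq(4Q_2\hat R)'+\mathsf D\Theta_2,\qquad\Theta_2=4Q_2\log L-8Q_2v_2^3\mu-4Q_2^2\hat s .
\]

In the same way,
\[
8Q_1Z+\phi'\vt v^3R\simeq(4Q_1R)'+4Q_1\partial_\sigma\log L+\big[4Q_1\phi(v^3-3v_1^2v)+\phi'(\vt v^4-4\vt_*v_1^3v)\big]\partial_\sigma\mu .
\]
Since $v^3-3v_1^2v=-2v_1^3+(v-v_1)^2(v+2v_1)$, the square bracket is at least
\[
\phi'W+8Q_1\phi\,v_1(v-v_1)^2-2\vt_*(\phi v_1^4)'-\phi'\vt_*^2v_1^4/\vt .
\]
Next, $\partial_\sigma m=m(\partial_\sigma\log t-\nu)$, where $\partial_\sigma\log t=\partial_\sigma\mu/\vt$ and $j\nu=v\,\partial_\sigma\mu/B$. Therefore
\[
(B^2-z_*^2)\,\partial_\sigma m\simeq-\phi'\,\Gamma\,\frac{(B^2-z_*^2)(z-B)}B\,\partial_\sigma\mu .
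\]
Put $\mathcal J=\int_{s_0}^s(\vt-\vt_*)^2\,\dd\mu/\vt$. Lemma~\ref{mix} now yields
\begin{equation}\label{Plower}
\mathcal P\succeq(4Q_1R+4Q_2\hat R)'+\partial_\sigma\Theta_1+\mathsf D\Theta_2,
\end{equation}
where
\[
\Theta_1=4Q_1\log L-4Q_1^2\log P+z_*^2m-2\vt_*(\phi v_1^4)'\mu-\phi'\vt_*^2v_1^4\log t-\tfrac12(1+r)\phi'\mathcal J .
\]

\subsubsection*{Step 2: the boundary terms}

Let $S=\hat s(\sigma_1)$. Insert \eqref{Plower} into \eqref{key} and integrate with respect to $\dd\sigma\,\dd\rho$ over $\sigma_0\le\sigma\le\sigma_1$, $t_b\le t\le t_e$. Call a term \emph{harmless} if it is $O(1+\sqrt{\mathcal E(S)})$.

The error in \eqref{Plower} integrates to $O(\int s^{-2}b\,\dd s)$, which is harmless by Cauchy--Schwarz. So the sum of the boundary terms is at most a harmless quantity. We will also use that $\int^Ss^{-2}|I(s')|\,\dd s$ is harmless for any choice of $s'\le s$, because $|I(s')|\le\sqrt{s\,\mathcal E(S)}$.

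\emph{The side $\sigma=\sigma_0$} contributes a constant.

\emph{The side $t=t_b$.} Here $R=R_0$, $\nu=3$ and $Q=Q_1=(1-R_0)/3$. So
\[
-\int\big(R^2/\nu-R-RQ+4Q_1R\big)\,\dd\sigma=\tfrac23R_0^2\,\sigma_1+O(1).
\]
On this side $Q_2=O(\sigma^{-2})$, $2b_*v_2^3=1+O(1/\sigma)$ and $\log L=s+O(\log\sigma)$. Thus $\Theta_2=O(\sigma^{-2}(\log\sigma+|I|))$, and the terms from $4Q_2\hat R$ and $\Theta_2$ are harmless. There is no term from $\partial_\sigma Q$ or $\partial_\sigma\Theta_1$, since $\rho$ is constant.

\emph{The side $t=t_e$.} Here $\rho=s+\oo$ and $\varrho=\oo$. On a unit interval of $s$, the functions $\rho$, $\Theta_1$ and $\Theta_2$ have total variation $\lesssim1$. Integrating by parts, we may replace $\dd\rho$ by $\dd s$ and $\dd\varrho$ by $0$ at a bounded cost. This removes $\Theta_2$. Also $\Theta_1=O(s^{-2}(1+|I|))$ gives a harmless term, and $4Q_1R\ge0$. By Lemma~\ref{basic}(i), the remaining terms equal, up to $O(1)$,
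\[
\int\big[(B^2-2B)+4(B+1)-1\big]\,\dd s=\int_{s_0}^Sb^2\,\dd s+O(1).
\]
The term $-1$ comes from $\partial_\sigma Q$.

\emph{The side $\sigma=\sigma_1$} contributes $\int(Q+\Theta_1+\Theta_2)\,\dd\rho$, and $Q\ge0$. We use $\mu\le b_*\log(2L)+I^*(S)$. After this substitution, $\log L$ has coefficient $4Q_2(1-2b_*v_2^3)\le0$ in $\Theta_2$. In $\Theta_1$ it has coefficient $4Q_1(1-2b_*\phi v_1^3)\ge0$, plus a multiple of $\phi'$. The bounds of Lemma~\ref{basic}(iii) therefore give
\begin{align*}
\Theta_2&\ge4b_*Q_2(v_2-3v_2^3)\,S-8Q_2v_2^3\,I^*(S)-CQ_2,\\
\Theta_1&\ge b_*^2\big(\tfrac23v_1^2-\phi v_1^4\big)'\sigma_1-2\vt_*(\phi v_1^4)'I^*(S)-\tfrac12(1+r)\phi'\mathcal J(S)-C(Q_1+\rho\phi').
\end{align*}
Here the coefficients of $S$ and $\sigma_1$ were simplified using the equations for $v_2$ and $v_1$. They decay like $\varrho^{-2}$ and $\rho^{-2}$, so their integrals can be extended to infinity at a bounded cost. The four integrals we need are
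\begin{align*}
\int_0^\infty4b_*Q_2(v_2-3v_2^3)\,\dd\varrho&=-9,&\int_0^\infty8Q_2v_2^3\,\dd\varrho&=\tfrac{16}9b_*,\\
\int_{\rho_0}^\infty b_*^2\big(\tfrac23v_1^2-\phi v_1^4\big)'\dd\rho&=\tfrac34-\tfrac23R_0^2,&\int_{\rho_0}^\infty2\vt_*(\phi v_1^4)'\,\dd\rho&=\tfrac2{27}b_* .
\end{align*}

We add the four sides, using $\sigma_1=S/3+O(1)$ and $9-\frac14=\frac{35}4=b_*^2+2$. On the side $t=t_e$ the integrand is $B^2+2B+3=b^2+2$ up to $\oo$, so that side contributes, more precisely, $\int_{s_0}^S(b^2+2)\,\dd s+O(1)$; this is the value to be used in place of $\int b^2\,\dd s$ in the display for that side. The terms linear in $S$ then combine to give
\[
\int_{s_0}^S(b^2-b_*^2)\,\dd s\le\tfrac{50}{27}b_*I^*(S)+\tfrac52\mathcal J(S)+C+C\sqrt{\mathcal E(S)} .
\]
The left side equals $\mathcal E(S)+2b_*I(S)$. Finally, \eqref{clock} gives
\[
(b-b_*)^2\,\dd s-3(\vt-\vt_*)^2\frac{\dd\mu}\vt\ge3(\vt-\vt_*)\Big(1+\frac{\vt_*}\vt\Big)\dd\vt .
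\]
The right side has a primitive that is bounded below, so $3\mathcal J\le\mathcal E+C$. This proves Proposition~\ref{lyap}, subject to Lemma~\ref{mix}.\qed

\begin{proof}[Proof of Lemma~\ref{mix}]
We begin with $\phi$. If $r\ge10/3$ then $\omega\ge3\pi/4$. So $q\ge r/\sqrt2$, and $r-q=\omega\cot(\omega/2)\le1$. By \eqref{phi},
\begin{equation}\label{36}
\frac{\phi'}\phi\le\frac{\pi^2}{r^3}\Big[\frac3{1+1/\sqrt2}+1.3\sqrt2\Big]\le\frac{36}{r^3}\qquad\text{for }r\ge10/3 .
\end{equation}
Hence $\int r\phi'\,\dd\rho\le\frac{10}3+36\int_{10/3}^\infty(r-\frac{10}3)r^{-4}\,\dd r<4$, which is the last claim.

The quantity $\Upsilon=(1+z_*/B)(B-z_*)(z-B)$ is positive only when $B$ lies between $z$ and $z_*$. If $z\ge z_*$, it is at most $(z-z_*)^2/2$. If $z<z_*$, it is at most $z_*(z-z_*)^2/(2z)$. In that case it is also at most $(z-z_*)^2$, because $(1+z_*/B)(B-z)\le(z_*-z)+(B-z)$. Let $\theta=\frac12$ in the first case and $\theta=\min(1,z_*/2z)$ in the second. Then
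\begin{equation}\label{ups}
\Upsilon\le\theta(z-z_*)^2\le3v_1^2(\vt-\vt_*)^2+\tfrac32\theta\vt^2(v-v_1)^2 .
\end{equation}

Put $y=r/(1+r)$, so that $y\le b_*v_1$ by \eqref{v1}. We have $P\ge\xi^3/3$, $L\le\xi(1+r)$ and $\xi\ge g/r$. With Lemma~\ref{basic}(ii), these give
\[
\Gamma=\frac{\kappa^3e^{-2\rho}}P\le3(1+r)\min\Big(v,\ \frac{1.005\,y}{1+\vt}\Big)^3 .
\]
In the cube we bound zero, one or two factors by $v$, and the others by the second entry. We use $\vt\ge0.33$, $\vt/(1+\vt)^2\le\frac14$ and $\max(\vt,\vt^2)/(1+\vt)^3\le\frac4{27}$. This yields
\[
\max(\vt,\vt^2)\,\Gamma\le0.452\,ry^2,\qquad\vt\Gamma\le0.758\,ryv,\qquad\Gamma\le2.267\,rv^2 .
\]
Let $X=\theta\vt^2\Gamma$. When $z\ge z_*$ we have $X=\vt^2\Gamma/2$, and otherwise $X\le\vt\Gamma\vt_*v_1/(2v)$. In both cases the three bounds above, together with \eqref{v1}, give
\begin{equation}\label{X}
X\le r\vt vv_1,\qquad X\le\tfrac{16}{27}\,ryv_1\le\tfrac29r^2\cdot8Q_1v_1 .
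\end{equation}

Next we expand $W$ and apply the inequality of arithmetic and geometric means twice:
\begin{align*}
W&=\vt(v-v_1)^2(v^2+2vv_1+3v_1^2)+4v_1^3(\vt-\vt_*)(v-v_1)+v_1^4(\vt-\vt_*)^2/\vt\\
&\ge\vt(v-v_1)^2\big(v^2+2vv_1+\tfrac94v_1^2\big)-\tfrac{13}3v_1^4(\vt-\vt_*)^2/\vt\\
&\ge5\vt vv_1(v-v_1)^2-\tfrac12(\vt-\vt_*)^2/\vt .
\end{align*}
By \eqref{X},
\[
5\phi'\vt vv_1+8Q_1\phi v_1\ge\phi'X\Big(\frac5r+\frac{9\phi}{2r^2\phi'}\Big)\ge\tfrac32\phi'X .
\]
The last step is clear for $r\le10/3$. For larger $r$ it follows from \eqref{36} and $5/r+r/8\ge\sqrt{5/2}$. This takes care of the second term in \eqref{ups}. For the first, $3v_1^2\le1$ and $\Gamma\le r/(2\vt)$.
\end{proof}

\subsection{Proof of Proposition~\ref{Ilower}}

For large $S$, follow the characteristic with $\hat s=2S$ while $s\in[S,2S]$. Its label is $2S/3+O(1)$, so $r\ge g/\xi\ge e^{S/4}$ and $\phi=1-\oo$ on this interval. By \eqref{char2},
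\[
\dd\log v=\dd s-(v-\phi v^3)\,\dd\mu-\dd\mathfrak e/L .
\]
With \eqref{double} and $\frac12\le b\lesssim1$, this gives
\[
\dd I/b_*\ge\tfrac12(v-v_\infty)^2\,\dd s-\dd\log(v/v_\infty)-\dd\mathfrak e/L-\oo\,\dd s .
\]
Let $\chi_S(s)=\sin(\pi\log_2(s/S))$ on $[S,2S]$, and $\chi_S=0$ elsewhere. Multiply by $\chi_S^2$ and integrate by parts. By Lemma~\ref{basic}(iii), $|\log(v/v_\infty)|\le C|v-v_\infty|\log S$. Therefore
\[
\int\chi_S^2\,\dd I\ge-C\log^2S\int\Big(\frac{\dd\chi_S}{\dd s}\Big)^2\dd s-\oo\ge-C\frac{\log^2S}S .
\]

Sum over $S=2^{n/2}$ for $n_0\le n\le n_1$. The right sides are summable. The sum of the $\chi_S^2$ equals $1$ between its first and last half-arches, and it decreases to $0$ along the last one. One more integration by parts shows that a weighted average of $I$ over $[2^{(n_1+1)/2},2^{(n_1+2)/2}]$ is at least $-C$, uniformly in $n_1$.\qed

\section*{Appendix}

We prove Lemma~\ref{bulk}. The entropy $n-1-\log n$ has been used for non-local FKPP equations in \cite{Pou,LCS}. To apply it at $a=1$ we need an explicit upper bound on the solution.

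\begin{proof}[Proof of Lemma~\ref{bulk}]
Let $n=n^k$ be as in (K1), and put $\mathsf m(s,x)=\int_x^{x+a}n(s,y)\,\dd y$. On $[x,x+a]$ we have $\langle n\rangle\ge\mathsf m/2a$. So $\partial_s\mathsf m\le\frac12\partial_x^2\mathsf m+\mathsf m-\mathsf m^2/2a$. By the maximum principle, $\mathsf m\le2a/(1-e^{-4})$ for $s\ge k+4$.

The heat kernel at time $\frac14$ is unimodal, with maximum $\sqrt{2/\pi}$. Covering its level sets by intervals of length $a$ gives
\[
n\le e^{1/4}\,\frac{2a}{1-e^{-4}}\Big(\frac1a+\sqrt{\frac2\pi}\Big)\le5\qquad\text{for }s\ge k+\tfrac{17}4 .
\]
Hence $|\partial_xn^k|\le C$ on $[k+5,k+7]$. By (K1), $\zeta=\langle n^k\rangle+O(k^{-1/5})$ on that interval. This proves that $\zeta\le6$.

Now define $n(s,\cdot)=n^k(s,\cdot)$ for $s\in[k+6,k+7)$. By (K1) and the gradient bound, its jumps at integer times near $t$ are $O(t^{-1/5})$. Suppose that $\zeta\ge\alpha_0$ on the box in the statement. Comparison with the heat equation over one unit of time gives $n\ge c$ on the same box with $t^\eps$ replaced by $t^\eps/2$.

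Let $\mathsf h$ be smooth on $[0,5]$ and equal to $n-1-\log n$ on $[c,5]$. For a small $\beta>0$, put
\[
\chi(y)=e^{-\beta|y-x|},\qquad\mathcal H(s)=\int\chi^2\,\mathsf h(n)\,\dd y,\qquad\mathsf w=\chi(n-1).
\]
Between integer times in $[t-t^\eps/2,t]$, an integration by parts and $n\le5$ give
\[
\dot{\mathcal H}\le-\frac1{50}\int(\partial_y\mathsf w)^2-\int\mathsf w\langle\mathsf w\rangle+C\beta\|\mathsf w\|_{H^1}^2+O(e^{-\beta t^\eps/2}).
\]
For $z\ge\pi$ we have $-\sin z\le z-\pi\le4z^3/(27\pi^2)$. So $(\sin z)/z\ge-z^2/60$ for all $z$. As $a\le1$, the Fourier symbol $\xi^2/50+\sin(a\xi)/(a\xi)$ is at least $c(1+\xi^2)$.

For $\beta$ small we conclude that $\dot{\mathcal H}\le-c\mathcal H+O(e^{-\beta t^\eps/2})$. Including the jumps gives $\mathcal H(t)\le Ct^{-1/5}$. Since $n$ is Lipschitz in space, $|n(t,\cdot)-1|\le Ct^{-1/15}$ on $[x-1,x+1]$, and the lemma follows.
\end{proof}

\end{document}
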